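\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[margin=23mm]{geometry}
\usepackage{bookmark}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\St}{\mathit{St}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\tG}{\widetilde{G}}

\title{A short proof of the dimension formulas for local newforms\\ on the metaplectic group of rank 1}
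\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Roberts and Schmidt counted the local newforms in an irreducible genuine representation of the metaplectic group of rank 1. For odd residual characteristic, Ishimoto determined their number at each level. We give a short direct proof of Ishimoto's formulas. It uses no Gauss sums, no Whittaker models, and no earlier result on newforms for any group. It also applies to characters of arbitrary conductor.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{Background \& Main results}
Newforms go back to the work of Atkin--Lehner \cite{al}, and Casselman \cite{cas} showed that their theory rests on a dimension formula for fixed vectors in representations of $\GL_2$ over a local field. Lansky--Raghuram \cite{lr} found such formulas for $\SL_2$. For the metaplectic double cover of $\SL_2$, Roberts--Schmidt \cite{rs} defined newforms and expressed their total number through Whittaker models. Ishimoto \cite[Theorem 1.1]{ish} then computed the dimensions of the spaces of fixed vectors and of newforms at every level. This paper gives a simpler proof of that theorem.

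Let $F$ be a $p$-adic field with $p$ odd and ring of integers $\cO$, and let $\tG$ be the metaplectic cover of $\SL_2(F)$. Fix $\varepsilon\in\{0,1\}$ and an additive character $\psi$ of conductor $-\varepsilon$. The choice of $\varepsilon$ selects a maximal compact subgroup of $\SL_2(F)$ and a chain $K_m=K^\varepsilon_m$ of subgroups of type $\Gamma_0$ in it. For a genuine representation $\pi$ and a character $\eta$ of $\cO^\times$, we have the space $\pi^{K_m}_\eta$ of vectors on which $K_m$ acts by $\eta$, and its quotient $\pi^{K_m,\new}_\eta$ by the oldforms (see \S\ref{sec:metap}). For irreducible $\pi$ these spaces vanish unless $\eta(-1)$ is the central sign $z_\psi(\pi)$. Put
\[
P(X)=\sum_{m\geq0}\dim\pi^{K_m,\new}_\eta\,X^m .
\]

An irreducible genuine representation is a principal series $\pi_\psi(\mu)$, an even Weil representation $\omega^+_{\psi,\chi}$, a Steinberg representation $\St_{\psi,\chi}$, or supercuspidal. Here $\mu$ and $\chi$ are characters of $F^\times$ with $\chi^2=1$, and we put
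\[
c_\pm=c(\eta\mu^{\pm1}),\qquad e=c(\eta\chi).
\]
A supercuspidal representation is compactly induced from a representation $\sigma$ of $K^\delta_0$, $\delta\in\{0,1\}$, which has a conductor $c$ and a defect $d\in\{0,1\}$ (see \S\ref{subsec:class}). In this case we put
\begin{equation}\label{eq:M}
M=\max\bigl(2c-d,\ 2c(\eta)\bigr),\qquad \kappa\in\{0,1\},\quad\kappa\equiv c+\delta+\varepsilon \pmod 2 .
\end{equation}
The main result (Proposition \ref{prop:new} and Corollaries \ref{cor:ps}, \ref{cor:st} and \ref{cor:sc}) is the following.

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible genuine representation of $\tG$, and let $\eta(-1)=z_\psi(\pi)$. Then
\begin{equation}\label{eq:main}
\dim\pi^{K_m}_\eta=\sum_{j=0}^m\left(\left\lfloor\frac{m-j}{2}\right\rfloor+1\right)\dim\pi^{K_j,\new}_\eta ,
\end{equation}
and $P(X)$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
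\begin{tabular}{l|l|l}
$\pi$ & case & $P(X)$\\ \hline
$\pi_\psi(\mu)$ & $c_+>0$, $c_->0$ & $X^{c_++c_-}(2+2X)$\\
 & exactly one of $c_+,c_-$ is $0$ & $X^{c(\mu)}(1+2X+X^2)$\\
 & $c_+=c_-=0$, $c(\mu)=1$ & $2X+2X^2$\\
 & $c_+=c_-=0$, $c(\mu)=0$ & $1+X+X^2+X^3$\\ \hline
$\omega^+_{\psi,\chi}$ & & $X^{2e+c(\chi)}$\\ \hline
$\St_{\psi,\chi}$ & $e>0$, $c(\chi)=1$ & $X^{2e}(2+X)$\\
 & $e>0$, $c(\chi)=0$ & $X^{2e}(1+2X)$\\
 & $e=0$, $c(\chi)=1$ & $X+2X^2$\\
 & $e=0$, $c(\chi)=0$ & $X+X^2+X^3$\\ \hline
supercuspidal & $d=0$, not an odd Weil representation & $2X^{M+\kappa}$\\
 & $d=0$, an odd Weil representation & $X^{M+\kappa}$\\
 & $d=1$ & $X^{M}(1+X)$
\end{tabular}
\end{center}
In particular, the conductors $c^\varepsilon_{\min}(\pi)$ and $c^\varepsilon_1(\pi)$ are explicit.
\end{theorem}

This contains all the cases that make up \cite[Theorem 1.1]{ish}, and the table also shows that newforms occupy at most four consecutive levels, which is \cite[Corollary 1.2]{ish}. For supercuspidal $\pi$ it is assumed in \cite{ish} that $c(\eta)\leq c^\varepsilon_{\min}(\pi)/2$. We do not need this assumption. We do not revisit the further results of \cite{ish} on Whittaker functionals and theta lifts.

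The proof in \cite{ish} treats principal series by a double coset computation, even Weil representations by Gauss sums, and Steinberg representations by intertwining operators and Whittaker functionals. It transfers the supercuspidal case to $\SL_2$, where the answer is quoted from \cite{lr} and depends on the theory for $\GL_2$. The numbers of newforms are then deduced from the theorem of Roberts--Schmidt and from Waldspurger's count of Whittaker models. More recently, Ishimoto \cite[Theorem 3.9]{ish2} has computed the $\eta$-conductor for every $\eta$, so we claim no priority for the wider range of $\eta$. That paper again handles supercuspidal representations by a transfer to $\SL_2$ and the Kirillov model for $\GL_2$. Baruch--Karameris--Purkait \cite{bkp} study Hecke operators on these spaces for quadratic $\eta$, and use the formulas of \cite{ish} in the supercuspidal case.

Our proof imposes invariance under the upper and the lower unipotent subgroups as two separate conditions. This has three consequences.
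\begin{enumerate}[(1)]
\item The two spaces of oldforms meet in a third one. Inclusion--exclusion therefore gives the newforms from the fixed vectors.
\item For principal series and Weil representations, the two conditions prescribe the support and the period of a function on $F$. A single count of orbits settles both, and the Steinberg case follows by subtraction.
\item A supercuspidal representation is graded by the level of each unipotent subgroup. On the $\eta$-eigenspace of the torus the two levels add up to $M$ (Proposition \ref{prop:key}). This follows from one matrix identity and the equation defining nilpotent elements of $\mathfrak{sl}_2(\Fq)$.
\end{enumerate}
Besides the description of the group and its irreducible representations, which is needed to state the theorem, we quote only classical facts on representations of finite quotients of $\SL_2(\cO)$ (Proposition \ref{prop:shalika}).

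Several ideas come from earlier work. The use of the Schr\"odinger model and of the exact sequence for $\St_{\psi,\chi}$ follows \cite{ish}. The statement in (3) is modelled on the action of the Weyl element in the Kirillov model of a supercuspidal representation of $\GL_2$ \cite[\S2]{jl}, which underlies \cite{cas}. Splitting a compactly induced representation into translates of the inducing space is the method of Mackey, used for $\SL_2$ in \cite{lr,nev2}.

\subsection*{Organization}
The count of orbits is in \S\ref{sec:count}. In \S\ref{sec:metap} we fix notation for $\tG$ and prove \eqref{eq:main}. The table is established in \S\ref{sec:nonsc} for non-supercuspidal representations and in \S\ref{sec:sc} for supercuspidal ones.

\subsection*{Convention \& Notation}
Let $\p=\varpi\cO$ be the maximal ideal of $\cO$, let $\Fq$ be the residue field, and let $\ord$ be the valuation. The conductor $c(\nu)$ of a character $\nu$ of $\cO^\times$ is $0$ if $\nu=1$, and otherwise is the least $h\geq1$ with $\nu(1+\p^h)=1$. Characters of $F^\times$ are restricted to $\cO^\times$ when we take conductors or multiply by $\eta$. Since $p$ is odd, squaring is an automorphism of $1+\p^h$ for $h\geq1$. Hence $c(\nu^2)=c(\nu)$ unless $\nu^2=1$, in which case $c(\nu)\leq1$.

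The conductor of $\psi$ is the least $i$ with $\psi(\p^i)=1$. We put $\psi_a(x)=\psi(ax)$, and write $\chi_a$ for the Hilbert symbol $(-,a)$. We put $r^+=\max(r,0)$, and $[S]$ is $1$ or $0$ according as the statement $S$ is true or false. Representations are complex, smooth and admissible.

\section{A count of orbits}\label{sec:count}

\begin{lemma}\label{lem:count}
Let $a,b\in\Z$ and $j\in\{1,2\}$. Let $\nu$ be a character of $\cO^\times$, with $\nu(-1)=1$ if $j=2$. Consider the functions $\phi\colon F\to\C$ which are supported in $\p^a$, are invariant under translation by $\p^b$, and satisfy $\phi(u^jx)=\nu(u)\phi(x)$ for $u\in\cO^\times$. They form a space of dimension
\[
\bigl(j(b-a-c(\nu)+1)-(j-1)[\nu=1]\bigr)^+ .
\]
\end{lemma}
\begin{proof}
If $b<a$, both the space and the formula vanish. Otherwise let $u\in\cO^\times$ act on $\p^a/\p^b$ through $u^j$. The dimension is the number of orbits whose stabilizer lies in $\ker\nu$. The orbit $\{0\}$ counts exactly when $\nu=1$. For $a\leq i<b$ there are $j$ orbits of valuation $i$. Their stabilizer is $1+\p^{b-i}$ if $j=1$ and $\pm(1+\p^{b-i})$ if $j=2$, so they count exactly when $b-i\geq c(\nu)$. The total is $j(b-a)+1$ if $\nu=1$, and $j(b-a-c(\nu)+1)^+$ otherwise.
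\end{proof}

\section{The metaplectic group}\label{sec:metap}
\subsection{The group and its subgroups}
Let $\tG\to G=\SL_2(F)$ be the nonsplit double cover, and write $\widetilde H$ for the preimage of a subgroup $H$. Put
\[
t(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar n(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\beta=\begin{pmatrix}1&0\\0&\varpi\end{pmatrix},
\]
and
\[
N_i=n(\p^i),\qquad \bar N_i=\bar n(\p^i),\qquad T_0=t(\cO^\times),\qquad T_h=t(1+\p^h)\quad(h\geq1).
\]
Let $T$, $N$ and $\bar N$ be the images of $t$, $n$ and $\bar n$. For $m\geq0$, let $K^0_m$ consist of the matrices in $\SL_2(\cO)$ with lower left entry in $\p^m$, and put $K^1_m=\beta K^0_m\beta^{-1}$. The group $K_m=K^\varepsilon_m$ is generated by $T_0$, $N_{-\varepsilon}$ and $\bar N_{m+\varepsilon}$.

The cover splits uniquely over each of $N$, $\bar N$, $K^0_0$ and $K^1_0$, and we view these as subgroups of $\tG$. We always lift $T_0$ inside $K^\varepsilon_0$. The groups $N_i$, $\bar N_i$ and $T_h$ $(h\geq1)$ consist of squares of their own elements, so each has only one lift. Their lifts are therefore compatible with all these splittings and with conjugation. If $xy\in\p$ and $z=1+xy$, we have
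\begin{equation}\label{eq:bruhat}
\bar n(y)\,n(x)=n(x/z)\,t(z^{-1})\,\bar n(y/z).
\end{equation}
This holds in $\tG$, because all five factors lie in one conjugate of $K^0_0$ or $K^1_0$.

The group $\widetilde T$ is abelian, and the Weil index defines a genuine character $\chi_\psi$ of it. We use two properties: $\chi_{\psi_a}=\chi_\psi\chi_a$, and $\chi_\psi$ is trivial on $T_0\subset K^\varepsilon_0$. See \cite[Lemma 1.1]{hi} for the splittings.

\subsection{Representations}\label{subsec:reps}
A representation of $\tG$ is genuine if the kernel of the cover acts by its nontrivial character. The following facts are standard \cite{wal1,wal2}.

For $\chi=\chi_a$, the Weil representation $\omega_{\psi,\chi}$ acts on the Schwartz functions on $F$. For $u\in\cO^\times$ and $b\in F$ we have
\begin{equation}\label{eq:weil}
(t(u)\varphi)(y)=\chi(u)\varphi(uy),\qquad (n(b)\varphi)(y)=\psi(aby^2)\varphi(y).
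\end{equation}
A lift of $w$ acts by a multiple of the Fourier transform $\widehat\varphi(y)=\int_F\varphi(x)\psi(2axy)\,dx$. The even and the odd functions form irreducible representations $\omega^+_{\psi,\chi}$ and $\omega^-_{\psi,\chi}$. The four odd Weil representations are supercuspidal and pairwise inequivalent.

The principal series $\pi_\psi(\mu)$ is the normalized induction of $\mu\chi_\psi$ from $\widetilde TN$. It is irreducible unless $\mu^2=|\cdot|^{\pm1}$. The Steinberg representation is defined by an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\St_{\psi,\chi}\longrightarrow\pi_\psi(\chi|\cdot|^{1/2})\longrightarrow\omega^+_{\psi,\chi}\longrightarrow0 .
\end{equation}
The irreducible $\pi_\psi(\mu)$, the $\omega^+_{\psi,\chi}$ and the $\St_{\psi,\chi}$ exhaust the irreducible genuine representations that are not supercuspidal.

\subsection{Definition of conductors}
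Let $(\pi,V)$ be genuine, not necessarily irreducible. If $m\geq c(\eta)$, let $\pi^{K_m}_\eta$ be the space on which each matrix in $K_m$ acts by the value of $\eta$ at its lower right entry (trivially, if $m=0$). For every integer $m<c(\eta)$, put $\pi^{K_m}_\eta=0$. The conductor $c^\varepsilon_\eta(\pi)$ is the least $m$ with $\pi^{K_m}_\eta\neq0$, and $c^\varepsilon_{\min}(\pi)$ is its minimum over $\eta$.

When the central element $t(-1)\in K^\varepsilon_0$ acts by a scalar, we call this scalar $z_\psi(\pi)$. All the spaces $\pi^{K_m}_\eta$ vanish if $\eta(-1)\neq z_\psi(\pi)$. The central sign is $\mu(-1)$ for $\pi_\psi(\mu)$ and its subquotients, and $\pm\chi(-1)$ for $\omega^\pm_{\psi,\chi}$.

Put
\[
E=\{v\in V\mid t(u)v=\eta(u)^{-1}v\text{ for all }u\in\cO^\times\},\qquad E(i,j)=E\cap V^{N_i}\cap V^{\bar N_j}.
\]

\begin{lemma}\label{lem:E}
For every $m\in\Z$ we have $\pi^{K_m}_\eta=E(-\varepsilon,m+\varepsilon)$.
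\end{lemma}
\begin{proof}
For $m\geq c(\eta)$ this follows from the list of generators of $K_m$. Let $m<c(\eta)$, and let $H\subset\tG$ be generated by $N_{-\varepsilon}$ and $\bar N_{m+\varepsilon}$. If $m\geq0$, then $H\supset T_m$: use \eqref{eq:bruhat} if $m\geq1$, and $H=K_0$ if $m=0$. So $H$ fixes no nonzero vector of $E$.

If $m<0$, the image of $H$ in $G$ contains $n(b)\bar n(-b^{-1})n(b)=t(b)w$ for $b=\varpi^{-\varepsilon}$ and $b=\varpi^{1-\varepsilon}$. It thus contains $t(\varpi)$, hence $N$ and $\bar N$, and so it is $G$. As the cover does not split, $H=\tG$, which fixes no nonzero vector of a genuine representation.
\end{proof}

\subsection{Oldforms and newforms}
Let $\alpha_2$ be the action of a lift of $t(\varpi^{-1})$. Following \cite{rs}, put
\[
\pi^{K_m,\new}_\eta=\pi^{K_m}_\eta\big/\bigl(\pi^{K_{m-1}}_\eta+\alpha_2\pi^{K_{m-2}}_\eta\bigr).
\]
We abbreviate $D_m=\dim\pi^{K_m}_\eta$.

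\begin{proposition}\label{prop:new}
For every genuine representation $\pi$ we have
\[
P(X)=(1-X)(1-X^2)\sum_{m\geq0}D_mX^m .
\]
Equivalently, \eqref{eq:main} holds. In particular, $c^\varepsilon_\eta(\pi)$ is the order of vanishing of $P$ at $0$.
\end{proposition}
\begin{proof}
Since $\widetilde T$ is abelian, $\alpha_2E(i,j)=E(i-2,j+2)$. By Lemma \ref{lem:E},
\[
\pi^{K_{m-1}}_\eta\cap\alpha_2\pi^{K_{m-2}}_\eta
=E(-\varepsilon,m-1+\varepsilon)\cap E(-\varepsilon-2,m+\varepsilon)
=E(-\varepsilon-2,m-1+\varepsilon)=\alpha_2\pi^{K_{m-3}}_\eta .
\]
Hence $\dim\pi^{K_m,\new}_\eta=D_m-D_{m-1}-D_{m-2}+D_{m-3}$.
\end{proof}

\section{Non-supercuspidal representations}\label{sec:nonsc}
\subsection{Principal series representations}

\begin{theorem}\label{thm:ps}
Let $\pi=\pi_\psi(\mu)$, irreducible or not, and let $\eta(-1)=\mu(-1)$. For $m\geq0$ we have
\[
D_m=\bigl(2(m-c_+-c_-+1)-[c_+=0]-[c_-=0]\bigr)^+,
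\]
except that $D_0=1$ when $c(\mu)=c(\eta)=0$.
\end{theorem}
\begin{proof}
Identify $K^\varepsilon_0$ with $\SL_2(\cO)$ by conjugation with $\beta^\varepsilon$, and restrict functions to this group. By the Iwasawa decomposition, $\pi$ becomes the space of locally constant functions $f$ of the bottom row $(x,y)\in\cO^2\setminus\p^2$ such that $f(ux,uy)=\mu(u)^{-1}f(x,y)$ for $u\in\cO^\times$. The functions fixed by $K_0$ are the constants, which settles $m=0$.

Let $m\geq1$. By Lemma \ref{lem:E}, $f$ lies in $\pi^{K_m}_\eta$ exactly when
\[
\text{(a) } f(ux,u^{-1}y)=\eta(u)^{-1}f(x,y),\qquad
\text{(b) } f(x,y+bx)=f(x,y),\qquad
\text{(c) } f(x+b'y,y)=f(x,y)
\]
for all $u\in\cO^\times$, $b\in\cO$ and $b'\in\p^m$. These conditions concern the regions $x\in\cO^\times$ and $x\in\p$ separately.

On the first region, (b) says that $f$ is a multiple of $\mu(x)^{-1}$. For this function, (a) means $c_-=0$ and (c) means $c(\mu)\leq m$. When $c_-=0$ we have $c_+=c(\mu^2)$, so the latter is equivalent to $c_+\leq m$. This region contributes $[c_-=0][c_+\leq m]$.

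On the second region, $f(x,y)=\mu(y)^{-1}\phi(x/y)$ for a function $\phi$ on $\p$. Condition (a) reads $\phi(u^2x)=(\eta\mu)(u)^{-1}\phi(x)$, and (c) says that $\phi$ is invariant under translation by $\p^m$. By homogeneity it suffices to impose (b) at $y=1$. Write $1+bx=u^2$, where $u$ runs over $1+x\cO$. Given (a), we have
\[
f(x,u^2)=\mu(u)^{-2}\phi(u^{-2}x)=(\eta\mu^{-1})(u)\,\phi(x).
\]
So (b) says that $\phi(x)=0$ unless $\ord x\geq c_-$. By Lemma \ref{lem:count} with $j=2$, this region contributes
\[
\bigl(2(m-\max(1,c_-)-c_++1)-[c_+=0]\bigr)^+ .
\]
The sum of the two contributions is the stated number.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{ish} the formula is divided into three ranges of $m$. The two forms agree, because either $\mu^2$ is ramified and the largest two of $c_+,c_-,c(\mu)$ are equal, or $c_+=c_-$ and $c(\mu)\leq1$.
\end{remark}

\begin{corollary}\label{cor:ps}
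For $\pi=\pi_\psi(\mu)$, the polynomial $P$ is as in Theorem \ref{thm:main}. We have $c^\varepsilon_{\min}(\pi)=c(\mu)$, attained exactly at $\eta=\mu^{\pm1}|_{\cO^\times}$. If $\mu(-1)=1$, then $c^\varepsilon_1(\pi)=2c(\mu)$.
\end{corollary}
\begin{proof}
In the order of the table, the series $\sum D_mX^m$ is
\[
\frac{2X^{c_++c_-}}{(1-X)^2},\qquad \frac{X^{c(\mu)}(1+X)}{(1-X)^2},\qquad \frac{2X}{(1-X)^2},\qquad 1+\frac{2X}{(1-X)^2}.
\]
In the second case we used $c_++c_-=c(\mu^2)=c(\mu)$. Now apply Proposition \ref{prop:new}. In the first case $c_++c_->c(\mu)$, since $c(\mu)\leq\max(1,c(\mu^2))\leq\max(c_+,c_-)$.
\end{proof}

\subsection{Weil representations and Steinberg representations}

\begin{theorem}\label{thm:weil}
Let $\pi=\omega^\pm_{\psi,\chi}$ and $\eta(-1)=\pm\chi(-1)$. Then
\[
D_m=\left(\left\lfloor\frac{m-2e-c(\chi)}{2}\right\rfloor+1\right)^+,\qquad P(X)=X^{2e+c(\chi)} .
\]
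\end{theorem}
\begin{proof}
Write $\chi=\chi_a$ with $\ord a=c(\chi)\in\{0,1\}$. By \eqref{eq:weil}, a function $\varphi$ lies in $E$ exactly when $\varphi(uy)=(\eta\chi)(u)^{-1}\varphi(y)$ for $u\in\cO^\times$. This forces the required parity. Next, $\varphi$ is fixed by $N_{-\varepsilon}$ exactly when $ay^2\in\cO$ on its support, that is, when it is supported in $\cO$.

Finally, $\varphi$ is fixed by $\bar N_{m+\varepsilon}$ exactly when $\widehat\varphi$ is fixed by $N_{m+\varepsilon}$. This means that $\widehat\varphi$ is supported in $\p^{-\varepsilon-\lfloor(m+c(\chi))/2\rfloor}$, or equivalently that $\varphi$ is invariant under translation by $\p^{\lfloor(m-c(\chi))/2\rfloor}$. Lemma \ref{lem:count} with $j=1$ gives $D_m$, and Proposition \ref{prop:new} gives $P$.
\end{proof}

\begin{theorem}\label{thm:st}
Let $\pi=\St_{\psi,\chi}$ and $\eta(-1)=\chi(-1)$. For $m\geq0$ we have
\[
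D_m=\left(\left\lceil\frac{3(m-2e)+c(\chi)}{2}\right\rceil+1-2[e=0]\right)^+ .
\]
\end{theorem}
\begin{proof}
Since $K_m$ is compact, taking $\eta$-eigenspaces is exact. By \eqref{eq:exact}, $D_m$ is the dimension in Theorem \ref{thm:ps}, with $c_+=c_-=e$, minus the dimension in Theorem \ref{thm:weil}.
\end{proof}

\begin{corollary}\label{cor:st}
For $\omega^+_{\psi,\chi}$ and $\St_{\psi,\chi}$, the polynomial $P$ is as in Theorem \ref{thm:main}. Their minimal conductors are $c(\chi)$ and $1$ respectively, attained exactly at $\eta=\chi|_{\cO^\times}$. If $\chi(-1)=1$, their conductors for $\eta=1$ are $3c(\chi)$ and $1+c(\chi)$ respectively.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:new}, $P$ is additive in \eqref{eq:exact} as well. So we subtract $X^{2e+c(\chi)}$ from the polynomial of $\pi_\psi(\chi|\cdot|^{1/2})$. The conductors are the orders of vanishing at $0$.
\end{proof}

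\section{Supercuspidal representations}\label{sec:sc}
\subsection{Classification of supercuspidal representations}\label{subsec:class}
Let $\delta\in\{0,1\}$ and $K=K^\delta_0$. Throughout this section we represent $g\in G$ by the matrix $\beta^{-\delta}g\beta^\delta$, and the symbols $n$, $\bar n$, $w$, $N_i$, $\bar N_j$ and $E(i,j)$ refer to these coordinates. Then $K=\SL_2(\cO)$, the identity \eqref{eq:bruhat} is unchanged, and Lemma \ref{lem:E} becomes
\begin{equation}\label{eq:shift}
\pi^{K_m}_\eta=E(\delta-\varepsilon,\ m-\delta+\varepsilon).
\end{equation}

Let $J_l$ be the kernel of $K\to\SL_2(\cO/\p^l)$. The conductor of a nontrivial irreducible representation $\sigma$ of $K$ is the least $c\geq1$ such that $J_c$ acts trivially. We call $\sigma$ strongly cuspidal
\begin{itemize}
\item of defect $d=0$, if $\sigma^{N_{c-1}}=0$;
\item of defect $d=1$, if $\delta=1$, $c\geq2$, $\sigma^{N_{c-1}}\neq0$ and $\sigma^{N_{c-2}}=0$.
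\end{itemize}
We extend $\sigma$ to a genuine representation of $\widetilde K=K\times\{\pm1\}$.

\begin{theorem}[Manderscheid \cite{man}]\label{thm:man}
The map $(\delta,\sigma)\mapsto\cInd_{\widetilde K}^{\tG}\sigma$ is a bijection from the classes of irreducible strongly cuspidal representations of $K^0_0$ and $K^1_0$ to the classes of irreducible genuine supercuspidal representations of $\tG$.
\end{theorem}

Fix a nontrivial additive character $\tau$ of $\Fq$. For $c\geq2$, the characters of $J_{c-1}/J_c$ are
\[
\theta_Y(1+\varpi^{c-1}Z)=\tau(\operatorname{tr}YZ),\qquad Y=\begin{pmatrix}y_0&y_+\\y_-&-y_0\end{pmatrix}\in\mathfrak{sl}_2(\Fq).
\]
The character $\theta_Y$ is trivial on $N_{c-1}$, $\bar N_{c-1}$ or $T_{c-1}$ exactly when $y_-$, $y_+$ or $y_0$, respectively, vanishes. The next statement is classical. See \cite{tan} for (1) and \cite{sha} for (2); see also \cite{nev1} and \cite[\S7]{jai}.

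\begin{proposition}\label{prop:shalika}
Let $\sigma$ be an irreducible representation of $\SL_2(\cO)$ of conductor $c$.
\begin{enumerate}[(1)]
\item If $c=1$ and $\sigma^{N_0}=0$, then $\dim\sigma$ is $q-1$ or $(q-1)/2$. The second value occurs for exactly two classes.
\item If $c\geq2$, the $Y$ for which $\theta_Y$ occurs in $\sigma$ form one nonzero $\SL_2(\Fq)$-conjugacy class.
\begin{itemize}
\item If $Y$ has two distinct eigenvalues in $\Fq$, then $\sigma$ is a principal series representation of $\SL_2(\cO/\p^c)$. In particular, $\sigma^{N_0}\neq0$.
\item If $Y$ has no eigenvalue in $\Fq$, then $\dim\sigma=(q-1)q^{c-1}$.
\item If $Y$ is nilpotent, then $\dim\sigma=\frac12(q^2-1)q^{c-2}$.
\end{itemize}
\end{enumerate}
\end{proposition}

If $\sigma$ is strongly cuspidal and $c\geq2$, then $\sigma^{N_0}=0$, so the first case of (2) is excluded. Moreover, $\sigma^{N_{c-1}}\neq0$ exactly when some conjugate of $Y$ is upper triangular. Thus $Y$ has no eigenvalue in $\Fq$ if $d=0$, and $Y$ is nilpotent if $d=1$.

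\subsection{The two gradings}
Let $(\pi,V)=\cInd_{\widetilde K}^{\tG}\sigma$ with $\sigma$ strongly cuspidal, let $\eta(-1)=z_\psi(\pi)$, and let $M$ be as in \eqref{eq:M}. Write $\av_H$ for averaging over a compact group $H$, and put
\[
V_k=(\av_{N_k}-\av_{N_{k-1}})V,\qquad \bar V_k=(\av_{\bar N_k}-\av_{\bar N_{k-1}})V .
\]
Since $\pi$ is smooth and supercuspidal, $\av_{N_k}v$ equals $v$ for $k\gg0$ and $0$ for $k\ll0$. The same is true for $\bar N_k$, by conjugation with $w$. Therefore
\begin{equation}\label{eq:grading}
V=\bigoplus_kV_k=\bigoplus_k\bar V_k,\qquad V^{N_i}=\bigoplus_{k\leq i}V_k,\qquad V^{\bar N_j}=\bigoplus_{k\leq j}\bar V_k .
\end{equation}
Each $V_k$ is stable under $T_0$ and $N$. A lift of $t(\varpi)$ preserves $E$, maps $V_k$ onto $V_{k+2}$, and maps $\bar V_k$ onto $\bar V_{k-2}$.

Let $W\subset V$ be the copy of $\sigma$ supported on $\widetilde K$, and put $W_k=W\cap V_k$. By the definition of the defect, $W=W_c$ if $d=0$, and $W=W_c\oplus W_{c-1}$ if $d=1$. Conjugation by $w\in K$ gives the same decomposition for the grading $\bar V_k$. We compare the two gradings first on $W$ and then on its translates.

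\begin{lemma}\label{lem:inside}
Let $k\in\{c,c-d\}$. Then $W_k$ is nonzero and fixed by $T_k$, and $W_k\cap E\subset\bar V_{M-k}$.
\end{lemma}
\begin{proof}
The group $T_c$ fixes $W$, so $W\cap E=0$ unless $c(\eta)\leq c$. If $d=0$, the lemma follows from $W\subset V_c\cap\bar V_c$.

Let $d=1$. Each $Y$ occurring in $W$ is nonzero and satisfies $y_0^2+y_+y_-=0$. This leaves three possibilities.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
nonzero entries of $Y$ & the $\theta_Y$-eigenspace of $W$ lies in & $T_{c-1}$ acts on it\\ \hline
only $y_-$ & $V_c\cap\bar V_{c-1}$ & trivially\\
only $y_+$ & $V_{c-1}\cap\bar V_c$ & trivially\\
all & $V_c\cap\bar V_c$ & by a nontrivial character
\end{tabular}
\end{center}
The first two rows occur in every nonzero nilpotent class, so $W_c$ and $W_{c-1}$ are nonzero. The table shows that $T_{c-1}$ fixes $W_{c-1}$. If $c(\eta)<c$, then $M=2c-1$ and only the first two rows contribute to $W\cap E$. If $c(\eta)=c$, then $M=2c$ and only the last row contributes. In both cases the two indices add up to $M$.
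\end{proof}

\begin{lemma}\label{lem:outside}
Let $k\in\{c,c-d\}$, $v\in W_k$ and $\ord x=-s<0$. Then $n(x)v$ lies in $\bar V_{k+2s}$, and it is a sum of eigenvectors of $T_0$ for characters of conductor $k+s$.
\end{lemma}
\begin{proof}
Let $i\in\{0,1\}$, $u\in1+\p^{k+s-i}$ and $y\in\p^{k+2s-i}$. Then $u$ and $1+xy$ lie in $1+\p^k$, and $y\in\p^c$. Since $T_k$ and $\bar N_c$ fix $v$, the identity \eqref{eq:bruhat} gives the second of the relations
\[
t(u)\,n(x)v=n(xu^2)v,\qquad \bar n(y)\,n(x)v=n\bigl(x(1+xy)^{-1}\bigr)v .
\]
As $u$ and $y$ vary, each of $u^2$ and $(1+xy)^{-1}$ is uniformly distributed over $1+\p^{k+s-i}$, and $x(1+\p^{k+s-i})=x+\p^{k-i}$. Hence
\[
\av_{T_{k+s-i}}n(x)v=\av_{\bar N_{k+2s-i}}n(x)v=n(x)\av_{N_{k-i}}v .
\]
The right side is $n(x)v$ for $i=0$ and is $0$ for $i=1$. This proves both assertions.
\end{proof}

\begin{proposition}\label{prop:key}
Put $E_k=E\cap V_k$. Then $E_k\subset\bar V_{M-k}$ for all $k\in\Z$. The dimension $r_k$ of $E_k$ depends only on the parity of $k$, and
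\[
(r_c,r_{c-1})=\begin{cases}
(1,1)&\text{if }d=1,\\
(1,0)&\text{if }c=1\text{ and }\dim\sigma=(q-1)/2,\\
(2,0)&\text{otherwise.}
\end{cases}
\]
\end{proposition}
\begin{proof}
The space $V$ is the direct sum of the translates of $W$ indexed by $G/K$. By the Iwasawa decomposition these are the spaces $n(x)t(\varpi^j)W$ with $j\in\Z$ and $x\in F/\p^{2j}$. Since $n(x)t(\varpi^j)W_k\subset V_{k+2j}$, we obtain $V_{c-1}=0$ if $d=0$, and
\begin{equation}\label{eq:Vk}
V_k=\bigoplus_{x\in F/\cO}n(x)W_k\qquad\text{for }k\in\{c,c-d\}.
\end{equation}
Translating by $t(\varpi)$, we see that it suffices to treat these values of $k$.

For $s>0$, the summands in \eqref{eq:Vk} with $\ord x=-s$ span a $T_0$-stable space. By Lemma \ref{lem:outside}, all characters of $T_0$ in it have conductor $k+s$. The characters in the remaining summand $W_k$ have conductor at most $k$. So if $c(\eta)\leq k$, then $E_k\subset W_k$, and Lemma \ref{lem:inside} gives $E_k\subset\bar V_{M-k}$. If $c(\eta)=k+s$ with $s>0$, then $M=2(k+s)$, and Lemma \ref{lem:outside} gives $E_k\subset\bar V_{k+2s}=\bar V_{M-k}$.

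It remains to compute $r_k$. Take $h\geq\max(k,c(\eta))$. By the previous paragraph,
\[
V_k^{T_h}=\bigoplus_{x\in\p^{k-h}/\cO}n(x)W_k .
\]
This space has dimension $q^{h-k}\dim W_k$ and is stable under $N_{k-h}$. The characters of $N_{k-h}/N_k$ in it are nontrivial on $N_{k-1}$, so $t(u)$ fixes one of them only if $u^2\in1+\p^h$. Thus the group $T_0/\{\pm1\}T_h$, of order $\frac12(q-1)q^{h-1}$, permutes the eigenspaces of $N_{k-h}$ freely. Consequently $V_k^{T_h}$ is a multiple of the representation of $T_0/T_h$ induced from the central character of $\{\pm1\}$. Every character of $T_0/T_h$ with the right sign therefore has the same multiplicity, and
\[
\dim W_k=\tfrac12(q-1)q^{k-1}\,r_k .
\]
If $d=0$, Proposition \ref{prop:shalika} now gives the stated value of $r_c$. If $d=1$, it gives $qr_c+r_{c-1}=q+1$. Both $r_c$ and $r_{c-1}$ are positive by Lemma \ref{lem:inside}, so both equal $1$.
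\end{proof}

\subsection{Main results for supercuspidal representations}

\begin{theorem}\label{thm:sc}
Let $\pi=\cInd_{\widetilde K}^{\tG}\sigma$ and $\eta(-1)=z_\psi(\pi)$. Then
\[
D_m=\begin{dcases}
r_c\left(\left\lfloor\frac{m-M-\kappa}{2}\right\rfloor+1\right)^+&\text{if }d=0,\\
(m-M+1)^+&\text{if }d=1.
\end{dcases}
\]
In the first case, $r_c=1$ if $\pi$ is an odd Weil representation, and $r_c=2$ otherwise.
\end{theorem}
\begin{proof}
We have $E=\bigoplus_kE_k$ with $E_k\subset V_k\cap\bar V_{M-k}$. By \eqref{eq:grading}, $E(i,j)$ is the sum of the $E_k$ with $M-j\leq k\leq i$. Hence \eqref{eq:shift} gives
\[
\pi^{K_m}_\eta=\bigoplus_{i=0}^{m-M}E_{\delta-\varepsilon-i},
\]
and the formula follows from Proposition \ref{prop:key}. By Proposition \ref{prop:new} we also obtain
\begin{equation}\label{eq:Psc}
P(X)=X^M(r_{\delta+\varepsilon}+r_{\delta+\varepsilon+1}X).
\end{equation}
Thus $P(1)=2$, except for the four pairs $(\delta,\sigma)$ with $c=1$ and $\dim\sigma=(q-1)/2$, for which $P(1)=1$. The four odd Weil representations are supercuspidal and have $P(1)=1$ by Theorem \ref{thm:weil}. So they are exactly the representations induced from these four pairs.
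\end{proof}

\begin{corollary}\label{cor:sc}
For supercuspidal $\pi$, the polynomial $P$ is as in Theorem \ref{thm:main}. The conductor $c^\varepsilon_{\min}(\pi)$ is $2c+\kappa$ if $d=0$, and $2c-1$ if $d=1$. It is attained exactly by the characters $\eta$ of the right sign with $c(\eta)\leq c-d$. If $z_\psi(\pi)=1$, then $c^\varepsilon_1(\pi)=c^\varepsilon_{\min}(\pi)$.
\end{corollary}
\begin{proof}
Insert the values of $r_k$ into \eqref{eq:Psc}. Characters of either sign with $c(\eta)\leq c-d$ exist, because $c-d\geq1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The lifts of $t(u)$ in $K^0_0$ and $K^1_0$ differ by $\chi_\varpi(u)$, so $z_\psi(\pi)=\sigma(-1)\chi_\varpi(-1)^{\delta+\varepsilon}$. The sign condition in \cite[Theorem 5.11]{ish} is written as $\eta(-1)=\sigma(-1)$. When $\delta\neq\varepsilon$ and $q\equiv3\pmod4$, it has to be read as $\eta(-1)=z_\psi(\pi)$, since otherwise all the spaces vanish.
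\end{remark}

\end{document}
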